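\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbf C}}
\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\cB{{\mathcal B}}
\def\cP{{\mathcal P}}
\def\ord{{\rm ord}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Weyl sums in polynomially many variables]
{Weyl sums of nonsingular polynomials in polynomially many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Weyl sums of an integral polynomial of degree $d$ in $n$
variables whose leading form is nonsingular. Differencing gives an
exponent that is exponentially small in $d$, and restriction to a line
gives Vinogradov's exponent $1/(d(d-1))$. We obtain
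$\min(n,\lfloor d/2\rfloor)/(d(d-1))$ at all frequencies. For
frequencies with denominators in the middle range we obtain
$c_kd^{-1/(k+1)}$ as soon as $n\geq d^{k+1}$.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in\ZZ[x_1,\ldots,x_n]$ of degree $d$, a real number $\alpha$
and an integer $P\geq 2$, put
$$
S_f(\alpha,P):=\frac{1}{P^n}\sum_{x\in\{1,\ldots,P\}^n}
\exp(2\pi i\alpha f(x)).
$$
The complete sums $S_f(1/N,N)$ are the subject of Igusa's conjecture
\cite{Igusa}, proved for nondegenerate $f$ by Cluckers \cite{Cl}; see
\cite{CMN}, \cite{Ng} for later progress. Igusa's aim was a
local--global principle for forms, which for nonsingular forms should
hold when $n>2d$. Complete sums only govern the major arcs. As
Cluckers stresses in \cite{ClICM}, the greater obstacle lies on the
minor arcs, where the denominator of $\alpha$ is typically about
$P^{d/2}$.

Two general bounds are available there. Let $\rho$ be the codimension
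of the singular locus of the leading form of $f$, and let
\begin{equation}\label{aq}
|\alpha-a/q|\leq q^{-2},\qquad q\geq 1,\qquad \gcd(a,q)=1 .
\end{equation}
Birch's differencing argument \cite{Birch} gives
\begin{equation}\label{birch}
S_f(\alpha,P)\ll P^\varepsilon
\big(q^{-1}+qP^{-d}\big)^{\rho/((d-1)2^{d-1})}.
\end{equation}
Restriction to lines and Vinogradov's mean value theorem \cite{BDG},
\cite{Wo} give, as in \cite{Bo},
\begin{equation}\label{vino}
S_f(\alpha,P)\ll P^\varepsilon
\big(q^{-1}+P^{-1}+qP^{-d}\big)^{1/(d(d-1))}.
\end{equation}
The second bound makes no use of the number of variables, and the
first overtakes it only when $\rho$ is exponentially large in $d$.

We improve on both when $\rho$ is polynomial in $d$. In Igusa's range
$\rho>2d$ the exponent in (\ref{vino}) can be replaced by $1/(2d)$.
For $q$ near $P^{d/2}$, polynomially many variables give an exponent
of order $d^{-\varepsilon}$. This falls short of Igusa's aim: the
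circle method would need a saving larger than $P^d$ for such $q$, and
no new case of the local--global principle is proved here.

The main point is that the restrictions of $f$ to parallel lines form
a large family of polynomials in one variable, whereas by the mean
value theorem few such polynomials have a large Weyl sum. We measure
the family first by its dimension, and then more precisely by a sieve
that uses the congruences between neighbouring lines.

\subsection*{Notation}
Throughout, $d\geq 3$, $f_d$ is the leading form of $f$, and $\rho$ is
the codimension of $\grad f_d=0$ in $\CC^n$. Thus $\rho=n$ when $f_d$
is nonsingular. Put
$$
D:=d(d-1).
$$
We write $e(z)=\exp(2\pi iz)$, $\|z\|$ for the distance from $z$ to
$\ZZ$, and $|l|=l_1+\cdots+l_k$ for $l\in\NN^k$, where $0\in\NN$. A
\emph{line in direction} $z\in\ZZ^n\setminus\{0\}$ is a coset of
$\ZZ z$ in $\ZZ^n$. Constants implied by $\ll$ and $O(\cdot)$ may
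depend on $f$, $k$ and $\varepsilon$, but never on $\alpha$, $q$ or
$P$. The value of $\varepsilon>0$ may change from line to line.

\section{The main results}

\begin{theorem}\label{A}
Let $r=\min(\rho,\lfloor d/2\rfloor)$. If (\ref{aq}) holds, then
$$
S_f(\alpha,P)\ll P^\varepsilon
\big(q^{-1}+P^{-1}+qP^{-d}\big)^{r/(d(d-1))}.
$$
\end{theorem}

The exponent is at least $1/(2d)$ when $\rho\geq d/2$. More variables
give more when $q$ is far from both $1$ and $P^d$.

\begin{theorem}\label{B}
For each integer $k\geq 1$ there is $c_k>0$, depending on $k$ only,
with the following property. Let $u$ be a positive integer with
$\rho\geq u^{k+1}$. If (\ref{aq}) holds with $P^u\leq q\leq P^{d-u}$,
then
$$
S_f(\alpha,P)\ll P^{-\sigma},\qquad
\sigma=c_k\,\frac{u^{2-1/(k+1)}}{d^2}.
$$
\end{theorem}

When $u$ is proportional to $d$, the exponent $\sigma$ has order
$d^{-1/(k+1)}$. Every irrational number is in this situation at
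infinitely many scales, which gives the following.

\begin{cor}\label{C}
For each $k\geq 1$ there is $c'_k>0$, depending on $k$ only, with the
following property. Let $d\geq 4$ and $\rho\geq d^{k+1}$, and let
$\alpha$ be irrational. Then for infinitely many $P$ the numbers
$\alpha f(x)$, $x\in\{1,\ldots,P\}^n$, have discrepancy modulo $1$ at
most
$$
P^{-c'_kd^{-1/(k+1)}}.
$$
If $\alpha$ is algebraic, this holds for all large $P$.
\end{cor}

\section{Independence of the polars of $f$}

Let $k\geq0$. For vectors $y,z_1,\ldots,z_k$, an integer
$1\leq i\leq d$, and $l\in\NN^k$ with $|l|<i$, let $\varphi_{i,l}(x)$
be the coefficient of $t^{d-i}w^l$ in
$$
f(x+ty+w_1z_1+\cdots+w_kz_k).
$$
Define $h_{i,l}(x)$ in the same way from $f_d$. Then $\varphi_{i,l}$
has degree at most $i-|l|$, and $h_{i,l}$ is its homogeneous part of
that degree. Write $\varphi_i=\varphi_{i,0}$.

The next proof separates forms of different degrees in the manner of
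Ananyan and Hochster \cite{AH}.

\begin{lem}\label{polar}
Let $\Lambda$ be a set of at most $\rho$ pairs $(i,l)$ as above. There
are nonzero $y,z_1,\ldots,z_k\in\ZZ^n$ for which the Jacobian matrix
of $(h_{i,l})_{(i,l)\in\Lambda}$ has a nonzero minor of size
$|\Lambda|$. This minor is the leading form of the corresponding minor
of $(\varphi_{i,l})_{(i,l)\in\Lambda}$.
\end{lem}

\begin{proof}
Regard $x,y,z_1,\ldots,z_k$ as complex variables, and take all
gradients with respect to $x$. It suffices to show that the vectors
$\grad h_{i,l}$ are linearly independent outside a proper subvariety
of $\CC^{(k+2)n}$.

For $j\geq1$ let $\Lambda_j$ and $\Lambda_{<j}$ consist of the pairs
in $\Lambda$ with $i-|l|=j$ and $i-|l|<j$, respectively. A linear
relation has, for some $j$, the form
\begin{equation}\label{rel}
\sum_{\Lambda_j}\lambda_{i,l}\grad h_{i,l}
+\sum_{\Lambda_{<j}}\mu_{i,l}\grad h_{i,l}=0,\qquad\lambda\neq0 .
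\end{equation}
Fix $\lambda$, and let $V_\lambda$ be the variety of all $(x,y,z,\mu)$
satisfying (\ref{rel}). Give $x$ weight $2$, give $y$ and $z$ weight
$1$, and give $\mu_{i,l}$ weight $j-i+|l|$. These weights are positive
and (\ref{rel}) is homogeneous for them. So every component of
$V_\lambda$ contains the origin.

On the $n$-dimensional linear space
$$
\mu=0,\quad y=a_0x,\quad z_1=a_1x,\ \ldots,\ z_k=a_kx,
$$
the vector $\grad h_{i,l}$ is the coefficient of $t^{d-i}w^l$ in
$$
(1+a_0t+a_1w_1+\cdots+a_kw_k)^{d-1}\grad f_d(x).
$$
This is a positive multiple of
$a_0^{d-i}a_1^{l_1}\cdots a_k^{l_k}\grad f_d(x)$. The monomials that
occur are distinct. Hence, for general $a_0,\ldots,a_k$, the linear
space meets $V_\lambda$ exactly in $\grad f_d=0$, which has dimension
$n-\rho$. Therefore $V_\lambda$ has codimension at least $\rho$.

Letting $\lambda$ vary projectively, we see that the points $(x,y,z)$
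which admit a relation form a constructible set of dimension at most
$(k+2)n+|\Lambda|-1-\rho$. This is less than $(k+2)n$.
\end{proof}

\section{Vinogradov's reduction for $S_f(\alpha,P)$}

The deep input is the following case of Vinogradov's mean value
theorem.

\begin{theorem}[\cite{BDG}, \cite{Wo}]\label{vmvt}
Let $s=D/2$. The system
$$
t_1^j+\cdots+t_s^j=t_{s+1}^j+\cdots+t_{2s}^j\qquad(1\leq j\leq d-1)
$$
has $O(P^{s+\varepsilon})$ solutions in integers with $|t_i|\leq 2P$.
\end{theorem}

Fix a nonzero $y\in\ZZ^n$. It will come from Lemma \ref{polar}, so
implied constants may depend on it. Put
$$
\cB:=\ZZ^n\cap[-C_0P,C_0P]^n,\qquad C_0=1+\max_i|y_i| .
$$
The next proposition is Vinogradov's passage from mean values to
individual sums (see \cite[Chapter 5]{Va}), with the shifts taken in
all $n$ variables.

\begin{prop}\label{cells}
Assume (\ref{aq}). There are a partition of $\cB$ into sets $\Gamma$,
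called cells, and numbers $0\leq\omega_\Gamma\leq5$ such that
\begin{equation}\label{c1}
|S_f(\alpha,P)|\leq P^{-n}\sum_\Gamma\omega_\Gamma|\Gamma|,
\qquad \sum_\Gamma\omega_\Gamma^D\ll P^\varepsilon .
\end{equation}
Moreover, there are an integer $1\leq v\ll P^{d/2}$ and a real number
$\Theta\geq1$ with
\begin{equation}\label{c2}
v\Theta\geq\tfrac12\min(q,P^d/q)
\end{equation}
such that, for $x,x'$ in the same cell and $1\leq i\leq d/2$,
\begin{equation}\label{c3}
\varphi_i(x)\equiv\varphi_i(x')\bmod v,\qquad
\varphi_i(x)-\varphi_i(x')\ll P^i/\Theta .
\end{equation}
\end{prop}

\begin{proof}
For $\beta\in(\RR/\ZZ)^{d-1}$ put
$$
\omega(\beta)=\frac1P\max_I\Big|\sum_{t\in I\cap\ZZ}
e\big(\alpha f_d(y)t^d+\beta_{d-1}t^{d-1}+\cdots+\beta_1t\big)\Big|,
$$
where $I$ runs over the subintervals of $[-2P,2P]$. For $x\in\cB$
define $\beta(x)$ by $\beta_j(x)=\alpha\varphi_{d-j}(x)$.

Take a line in direction $y$ through a point
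$x_0\in\{1,\ldots,P\}^n$. Its contribution to $P^nS_f(\alpha,P)$ has
modulus at most $P\omega(\beta(x))$ for each of the $P$ points
$x=x_0+jy$ with $0\leq j<P$. These points lie in $\cB$. Averaging over
them and summing over the lines gives
$$
|S_f(\alpha,P)|\leq P^{-n}\sum_{x\in\cB}\omega(\beta(x)).
$$

Detect the condition $t\in I$ by a Fourier integral, which only shifts
$\beta_1$ and costs a factor $O(\log P)$. Orthogonality and Theorem
\ref{vmvt} then give
$$
\int\omega(\beta)^D\,d\beta\ll P^{-D/2+\varepsilon}.
$$
Choose an integer $C_1\geq1$, independent of $P$, such that
$|\varphi_i|\leq C_1P^i$ on $\cB$ for all $i$. Cut $(\RR/\ZZ)^{d-1}$
into boxes whose $j$th side is $(32C_1P^j)^{-1}$. Each box has volume
$\gg P^{-D/2}$. By partial summation, $\omega$ varies by at most a
bounded factor on a box. Let the cells be the preimages of the boxes
under $x\mapsto\beta(x)$, and let $\omega_\Gamma$ be the supremum of
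$\omega$ on the corresponding box. This proves (\ref{c1}).

Put $Q=8C_1P^{d/2}$. By Dirichlet's theorem, $\alpha=b/v+\theta$ with
$\gcd(b,v)=1$, $1\leq v\leq Q$ and $|\theta|\leq1/(vQ)$. Let
$\Theta=1+P^d|\theta|$. If $v<q/2$, then $b/v\neq a/q$, and so
$$
|\theta|\geq \frac1{vq}-\frac1{q^2}\geq\frac1{2vq}.
$$
This proves (\ref{c2}).

Finally let $m=\varphi_i(x)-\varphi_i(x')$, with $x,x',i$ as in
(\ref{c3}). Then $|\theta m|\leq1/(4v)$ and
$$
\|\alpha m\|\leq(32C_1P^{d-i})^{-1}\leq\frac1{4Q}\leq\frac1{4v}.
$$
So $\|bm/v\|<1/v$, which forces $v\mid m$. It follows that
$|\theta m|=\|\alpha m\|\leq P^{i-d}$, and hence $\Theta|m|\ll P^i$.
\end{proof}

\section{Upper bounds for the size of a cell}\label{size}

In this section $r=\min(\rho,\lfloor d/2\rfloor)$, and $y$ is given by
Lemma \ref{polar} for $k=0$ and the polynomials
$\varphi_1,\ldots,\varphi_r$. After renumbering the variables,
$$
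J:=\det(\partial\varphi_i/\partial x_j)_{1\leq i,j\leq r}
$$
is nonzero of degree $E=r(r-1)/2$. Let $v$ and $\Theta$ be as in
Proposition \ref{cells}. For $x\in\cB$ with $J(x)\neq0$ put
$$
m(x):=\prod_{p\mid v}p^{\ord_pJ(x)},\qquad
\Delta(x):=\frac{m(x)P^E}{|J(x)|}.
$$
Then $1\ll\Delta(x)\leq P^E$. The number $\Delta(x)$ measures how
small $J(x)$ is at the real place and at the primes dividing $v$. We
use two standard facts: $m(x)$ takes $O(P^\varepsilon)$ values, and
$\prod_{p\mid v}C\ll P^\varepsilon$ for each constant $C$.

\begin{lem}\label{rare}
If $E\geq1$ and $0<\Delta\leq P^E$, then
$O(P^{n+\varepsilon}\Delta^{-1/E})$ points $x\in\cB$ have $J(x)\neq0$
and $\Delta(x)\geq\Delta$.
\end{lem}

\begin{proof}
Fix $z\in\ZZ^n$ at which the leading form of $J$ takes a value
$c\neq0$. There are $O(P^{n-1})$ lines in direction $z$ that meet
$\cB$. On each of them $J$ is a polynomial $g(t)$ of degree $E$ with
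leading coefficient $c$. Fix the line and the value $m$ of $m(x)$.

The inequality $|g(t)|\leq mP^E/\Delta$ puts $t$ within
$O(P(m/\Delta)^{1/E})$ of a complex root of $g$. For $p\mid m$, some
root $\xi\in\overline{\QQ}_p$ of $g$ satisfies
$|t-\xi|_p\leq|m/c|_p^{1/E}$. So $t$ lies in one of
$O(P^\varepsilon)$ residue classes to a modulus $\gg m^{1/E}$. This
leaves $O(P^\varepsilon(P\Delta^{-1/E}+1))$ values of $t$, and
$P\Delta^{-1/E}\geq1$.
\end{proof}

\begin{lem}\label{local}
Let $K$ be $\RR$ or $\QQ_p$, and let $\psi:K^r\to K^r$ be a polynomial
map of degree at most $d$ with Jacobian determinant $J_\psi$. Suppose
that $N$ disjoint cubes of measure $\mu$ are mapped into a set of
measure $\mu'$, and that each cube contains a point where
$|J_\psi|\geq\delta>0$. Then $N\leq C\mu'/(\delta\mu)$, where $C$
depends only on $r$ and $d$.
\end{lem}

\begin{proof}
For a polynomial $g$ of degree at most $rd$, the mean of $|g|$ on a
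cube is at least a positive constant times its supremum there. Indeed,
we may take the unit cube, and assume that the largest coefficient of
$g$ has absolute value $1$. If $K=\QQ_p$ with $p>2rd$, then $|g|=1$ on
at least half of the cube. For the finitely many other fields, use
compactness.

Hence the integral of $|J_\psi|$ over the union of the cubes is at
least a constant times $N\delta\mu$. By B\'ezout's theorem, a fibre of
$\psi$ has at most $d^r$ points with $J_\psi\neq0$. By change of
variables, the same integral is therefore at most $d^r\mu'$.
\end{proof}

\begin{cor}\label{mult}
Put $R=\min(v\Theta,P)$. Each cell contains
$O(P^{n+\varepsilon}\Delta R^{-r})$ points with $J(x)\neq0$ and
$\Delta(x)\leq\Delta$.
\end{cor}

\begin{proof}
Fix $x_{r+1},\ldots,x_n$ and the value $m$ of $m(x)$. This can be done
in $O(P^{n-r+\varepsilon})$ ways. We count the remaining points
$(x_1,\ldots,x_r)$.

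For $p\mid v$, apply Lemma \ref{local} to
$(\varphi_1,\ldots,\varphi_r)$ and to those residue classes modulo
$p^{\ord_pv}$ that contain one of our points. By (\ref{c3}) we may
take $\mu'=\mu$ and $\delta=|m|_p$. Thus our points occupy
$O(P^\varepsilon m)$ residue classes modulo $v$.

Put $\Theta'=\min(\Theta,\max(1,P/v))$. Over $\RR$, divide $x$ by $P$
and $\varphi_i$ by $P^i$. The resulting map has bounded coefficients.
Its Jacobian determinant is $J/P^E$, which has modulus at least
$m/\Delta$ at our points. Take a grid of cubes of side $1/\Theta'$. By
(\ref{c3}), the cubes that contain one of our points are all mapped
into a single cube of side $O(1/\Theta')$. By Lemma \ref{local} there
are $O(\Delta/m)$ of them.

Before rescaling, one cube and one residue class have at most
$(1+P/(v\Theta'))^r\ll(P/R)^r$ points in common. Multiplying the four
bounds gives the result.
\end{proof}

\section{Lower bounds for the number of values}\label{values}

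In this section $k\geq1$ and $r\geq1$ are integers with $2r\leq d$ and
$r(2r)^k\leq\rho$. Let
$$
\Lambda=\{(i,l)\mid r<i\leq2r,\ l\in\NN^k,\ |l|<i\},
$$
so that $r^{k+1}/k!\leq|\Lambda|\leq\rho$. Take $y,z_1,\ldots,z_k$
from Lemma \ref{polar}, and put
$$
\Phi:=(\varphi_{r+1},\ldots,\varphi_{2r}):\ZZ^n\to\ZZ^r .
$$
A dimension count shows that $\Phi$ takes at least about $P^r$ values
on a large subset of $\cB$. In fact the exponent is nearly $r^2$.

\begin{theorem}\label{many}
There are $r_k,\kappa_k>0$, depending on $k$ only, with the following
property. If $r\geq r_k$ and $P$ is large enough, then every
$A\subset\cB$ with $|A|\geq P^{n-1/4}$ satisfies
$$
\log|\Phi(A)|\geq\kappa_k\,r^{2-1/(k+1)}\log P .
$$
\end{theorem}

The proof is an entropy form of the larger sieve. Roughly, if $\Phi$
has few values, then a value is nearly determined by its residues
modulo a few random primes. The values at a few other points of the
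same line supply such residues. So the restrictions of $\Phi$ to lines
also carry little information, and after $k$ steps this conflicts with
Lemma \ref{polar}.

\subsection{The random variables}\label{setup}
Put $h=\log|\Phi(A)|/(r\log P)$. As long as some line in one of the
directions $z_1,\ldots,z_k$ meets $A$ in a nonempty set of fewer than
$P^{2/3}$ points, delete these points from $A$. In total
$O(P^{n-1/3})$ points are deleted. So we may assume that
$|A|\geq\frac12P^{n-1/4}$, that $|\Phi(A)|\leq P^{rh}$, and that each
such line which meets $A$ does so in at least $P^{2/3}$ points. Let
$X$ be uniformly distributed on $A$.

We write $H$ for Shannon entropy \emph{to base $P$}, and $o(1)$ refers
to $P\to\infty$, uniformly in $A$. A variable with boundedly many
values has entropy $o(1)$. If a variable with $P^{O(1)}$ values is
determined by other variables outside an event of probability $o(1)$,
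then its conditional entropy given them is $o(1)$.

For $0\leq j\leq k$ put
$$
F_j(x):=\Phi(x+w_1z_1+\cdots+w_jz_j)\in\ZZ[w_1,\ldots,w_j]^r .
$$
It has at most $N_j:=3^kr^{j+1}$ coefficients, and each of them is an
integral polynomial in $x$.

Let $\cP$ be the set of primes in $(P^{1/4},P^{1/2}]$. Let $\nu$ be
the probability measure on $\cP$ proportional to $1/p$. For large $P$,
Mertens' theorem gives $\nu(p)\leq2/p$, and a nonzero integer of size
$O(P)$ has at most four prime factors in $\cP$.

Let $0<\eta<1$ be a constant, to be chosen in terms of $k$. Call
$p\in\cP$ \emph{good} for $x\in A$ if, for each $1\leq j\leq k$, a
proportion at least $\eta/p$ of the points $x+\delta z_j$ of $A$ have
$\delta\neq0$ and $p\mid\delta$. A line with $N\geq P^{2/3}$ points of
$A$ splits into $p$ classes according to $\delta\bmod p$. If the
condition fails at $x$ on this line, then the class of $x$ has fewer
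than $\eta N/p+1\leq2\eta N/p$ points. Hence each $p$ fails to be good
for $X$ with probability at most $2k\eta$.

Define
$$
U_j(x,p):=\begin{cases}
(p,\ F_j(x)\bmod p)&\text{if $p$ is good for $x$,}\\
(p,\ *)&\text{otherwise.}
\end{cases}
$$
Let $p_1,p_2,\ldots$ have law $\nu$ and be independent of each other
and of $X$. Since $p_1\leq P^{1/2}$, we have
\begin{equation}\label{mask}
H\big(F_j(X)\bmod p_1\mid U_j(X,p_1)\big)\leq k\eta N_j .
\end{equation}
For integers $b\geq0$ put
$$
g_j(b):=H\big(U_j(X,p_1),\ldots,U_j(X,p_b)\big),\qquad
a_j(b):=g_j(b+1)-g_j(b).
$$
The variables $U_j(X,p_i)$ are exchangeable, so $a_j$ is
nonincreasing. Therefore
\begin{equation}\label{concave}
g_j(b+1)\geq(b+1)a_j(b),\qquad a_j(b)\leq 2N_j .
\end{equation}

\begin{lem}\label{top}
One has $g_k(1)\geq\frac14(r^{k+1}/k!-1)-k\eta N_k-o(1)$.
\end{lem}

\begin{proof}
The $\varphi_{i,l}$ with $(i,l)\in\Lambda$ are coefficients of $F_k$.
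Let $G$ be the nonzero minor of their Jacobian matrix given by Lemma
\ref{polar}. The probability that $G(X)=0$ is $O(P^{-3/4})$, and a
nonzero value $G(X)$ has $O(1)$ prime factors in $\cP$. So
$p_1\nmid G(X)$ with probability $1-o(1)$.

Fix $p\in\cP$. By B\'ezout's theorem over $\ZZ/p\ZZ$, each value of
$F_k\bmod p$ is taken at $O(P^np^{-|\Lambda|})$ points of $\cB$ with
$p\nmid G$. The probability that $X$ is one of these points is
$O(P^{(1-|\Lambda|)/4})$. Hence
$$
H(F_k(X)\bmod p_1\mid p_1)\geq\tfrac14(|\Lambda|-1)-o(1).
$$
Now use (\ref{mask}).
\end{proof}

\begin{lem}\label{step}
Put $M=\lceil32/\eta^2\rceil$. There is $C$, depending on $k$ only,
such that for $0\leq j<k$ and fixed integers $b\geq1$ and $B\geq0$,
\begin{multline*}
g_{j+1}(b)\leq(2r+1)\,b\,a_j(B)+C\eta\, r^{j+2}b\\
+CMB\,r^{j+1}(h+1)+C(r+b)+o(1).
\end{multline*}
\end{lem}

\begin{proof}
Write $z=z_{j+1}$ and $m=MB$. Given $X$, choose points
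$$
Y_\ell=X+t_\ell z\quad(0\leq\ell\leq2r),\qquad
X_i=X+s_iz\quad(1\leq i\leq m)
$$
independently and uniformly from $A\cap(X+\ZZ z)$. Each of them is
uniformly distributed on $A$. Take $p_1,\ldots,p_b$ independent of all
these points.

\emph{Interpolation.}
The polynomial $F_{j+1}(X)$ has degree at most $2r$ in $w_{j+1}$, and
its value at $w_{j+1}=t_\ell$ is $F_j(Y_\ell)$. With probability
$1-o(1)$ the $t_\ell$ are distinct, even modulo each of
$p_1,\ldots,p_b$. In that case the $t_\ell$ and the $F_j(Y_\ell)$
determine $F_{j+1}(X)$, both over $\ZZ$ and modulo each of these
primes. In particular
$$
H(F_{j+1}(X))\leq(2r+1)\big(H(F_j(X))+1\big)+o(1).
$$
This holds for every $j<k$, and $H(F_0(X))\leq rh$. So
\begin{equation}\label{total}
H(F_j(X))\leq C'r^{j+1}(h+1)
\end{equation}
for large $P$, with $C'$ depending on $k$ only.

\emph{Primes supplied by the $X_i$.}
Fix $\ell$ and $i$, and put $\delta=s_i-t_\ell$. Then
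$$
F_j(X_i)\equiv F_j(Y_\ell)\bmod\delta .
$$
From $Y_\ell$, $X_i$ and fresh randomness we construct
$\pi_{\ell,i}\in\cP\cup\{0\}$ with two properties:
\begin{itemize}
\item[(a)] given $Y_\ell$, it equals each $p\in\cP$ with probability
exactly $\eta\nu(p)/8$;
\item[(b)] if it is a prime that is good for $Y_\ell$, then it divides
$\delta$.
\end{itemize}
If $\delta\neq0$, select at most one prime factor of $\delta$ in
$\cP$, each with probability $1/4$. Given $Y_\ell$, a good prime $p$
is selected with probability at least $\eta/(4p)\geq\eta\nu(p)/8$.
Keep it with the probability that makes (a) true for $p$. On the
remaining event, output the primes that are not good with the
probabilities required by (a), and output $0$ otherwise.

Given $Y_\ell$, the points $X_1,\ldots,X_m$ are independent. So by (a)
the variables $\pi_{\ell,1},\ldots,\pi_{\ell,m}$ are independent of
each other and of $Y_\ell$, and the nonzero ones have law $\nu$. The
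number $K$ of nonzero ones is binomial with mean
$m\eta/8\geq4B/\eta$. Thus $K<B$ has probability at most $\eta$, by
Chebyshev's inequality when $B\geq 1$.

Let $W_\ell$ consist of all the $\pi_{\ell,i}$, together with
$U_j(Y_\ell,\pi_{\ell,i})$ for the nonzero ones. By (\ref{mask}) and
(\ref{concave}), for each $1\leq e\leq b$,
\begin{equation}\label{one}
H\big(F_j(Y_\ell)\bmod p_e\mid p_e,W_\ell\big)
\leq \mathbf{E}\,a_j(K)+k\eta N_j
\leq a_j(B)+(k+2)\eta N_j .
\end{equation}

\emph{Counting.}
Let $T$ consist of all the $t_\ell$, $s_i$, $p_e$, $\pi_{\ell,i}$ and
$F_j(X_i)$, together with the boundedly many bits that record which
$p_e$ are good for $X$ and which $\pi_{\ell,i}$ are good for $Y_\ell$.
Then
$$
H(T)\leq(2r+1)+b+(2r+2)m+mH(F_j(X))+o(1).
$$
By (b), $T$ determines every $W_\ell$. By interpolation, $T$ and the
residues $F_j(Y_\ell)\bmod p_e$ determine all the $U_{j+1}(X,p_e)$
with probability $1-o(1)$. Hence
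$$
g_{j+1}(b)\leq H(T)+\sum_{\ell=0}^{2r}\sum_{e=1}^b
H\big(F_j(Y_\ell)\bmod p_e\mid p_e,W_\ell\big)+o(1).
$$
The lemma follows from (\ref{total}) and (\ref{one}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Put $\gamma_j=12^{j-k}/(8\,k!)$, and let $C$ be as in Lemma
\ref{step}. Choose $\eta$ with
$$
k3^k\eta\leq\frac1{16\,k!},\qquad C\eta\leq\frac{\gamma_0}4 .
$$
Then choose $0<c\leq1$ with $CMc\leq\gamma_0/4$. These constants
depend on $k$ only. Assume that $r$ is large in terms of $k$, and that
$P$ is large.

Define positive integers by $b_k=1$ and
$$
b_j=1+\Big\lfloor\frac{c\,r\,b_{j+1}}{h+1}\Big\rfloor .
$$
They are at most $(r+1)^k$, so the terms $o(1)$ below are uniform. We
show by descending induction that
\begin{equation}\label{ind}
g_j(b_j)\geq\gamma_jr^{j+1}b_j .
\end{equation}
For $j=k$ this follows from Lemma \ref{top}. Assume it for $j+1$, and
apply Lemma \ref{step} with $b=b_{j+1}$ and $B=b_j-1$. Each of the
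three terms
$$
C\eta\, r^{j+2}b,\qquad CMB\,r^{j+1}(h+1),\qquad C(r+b)+o(1)
$$
is at most $\frac14\gamma_{j+1}r^{j+2}b$. Therefore
$(2r+1)a_j(B)\geq\frac14\gamma_{j+1}r^{j+2}$, and so
$a_j(B)\geq\gamma_jr^{j+1}$. Now (\ref{concave}) gives (\ref{ind}).

The variables $U_0(X,p_1),\ldots,U_0(X,p_{b_0})$ are determined by
$\Phi(X)$, by $b_0$ primes from $\cP$, and by $b_0$ bits. So
$g_0(b_0)\leq rh+b_0$. For $r\geq2/\gamma_0$, (\ref{ind}) now yields
$$
h\geq\frac{\gamma_0}2\,b_0
\geq\frac{\gamma_0}2\Big(\frac{cr}{h+1}\Big)^k .
$$
Thus $(h+1)^{k+1}\geq\frac12\gamma_0c^kr^k$. For $r$ large in terms of
$k$ this gives $h\geq\kappa_kr^{k/(k+1)}$, as required.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Use the notation of Section \ref{size}, and write
$\omega(x)=\omega_\Gamma$ for $x\in\Gamma$. The $O(P^{n-1})$ points of
$\cB$ with $J(x)=0$ contribute $O(P^{-1})$ to the bound for
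$|S_f(\alpha,P)|$ in (\ref{c1}).

Split the other points into $O(\log P)$ nonempty sets
$$
A_\Delta=\{x\mid\Delta\leq\Delta(x)<2\Delta\},\qquad
1\ll\Delta\leq P^E .
$$
By H\"older's inequality, (\ref{c1}) and Corollary \ref{mult},
$$
\sum_{x\in A_\Delta}\omega(x)
\leq|A_\Delta|^{1-1/D}
\Big(\sum_\Gamma\omega_\Gamma^D\,|\Gamma\cap A_\Delta|\Big)^{1/D}
\ll|A_\Delta|^{1-1/D}\big(P^{n+\varepsilon}\Delta R^{-r}\big)^{1/D}.
$$
If $E=0$, then $\Delta\leq1$. If $E\geq1$, insert Lemma \ref{rare};
the resulting exponent of $\Delta$ is $(1-(D-1)/E)/D$, which is
negative. In both cases the sum is $O(P^{n+\varepsilon}R^{-r/D})$.
Finally $R^{-1}\ll q^{-1}+P^{-1}+qP^{-d}$ by (\ref{c2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The hypothesis on $q$ forces $u\leq d/2$. Put $r=\lfloor u/2\rfloor$.
If $r<r_k$, then $u$ is bounded in terms of $k$. In this case Theorem
\ref{A} gives $S_f(\alpha,P)\ll P^{-1/d^2}$, which suffices when $c_k$
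is small.

Let $r\geq r_k$, and let $P$ be large. Since
$r(2r)^k\leq u^{k+1}\leq\rho$, we may take $y$ and $\Phi$ as in
Section \ref{values}. Apply Proposition \ref{cells} with this $y$. By
(\ref{c2}) we have $v\Theta\geq P^u/2$. As $2r\leq u$, (\ref{c3})
shows that $\Phi$ takes $O(1)$ values on each cell.

Let $A$ be the union of the cells with $\omega_\Gamma\geq P^{-\sigma}$.
By (\ref{c1}) there are $O(P^{D\sigma+\varepsilon})$ such cells, so
$$
|\Phi(A)|\ll P^{D\sigma+\varepsilon}.
$$
If $c_k$ is small enough, then $\sigma\leq1/4$ and
$D\sigma\leq\frac12\kappa_kr^{2-1/(k+1)}$. Theorem \ref{many} then
forces $|A|<P^{n-1/4}$. By (\ref{c1}),
$S_f(\alpha,P)\ll P^{-\sigma}+P^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $P$ is large and that $\alpha$ has a convergent whose
denominator $q_0$ satisfies $P^{d/2-1/4}\leq q_0\leq P^{d/2}$. This
holds for infinitely many $P$. By Roth's theorem it holds for all large
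$P$ when $\alpha$ is algebraic.

Let $1\leq m\leq P^{1/2}$. By Dirichlet's theorem there is a reduced
fraction $a/q$ with $q\leq2q_0$ and $|qm\alpha-a|\leq1/(2q_0)$. Since
$\|j\alpha\|>1/(2q_0)$ for $1\leq j<q_0$, we have $qm\geq q_0$. So
Theorem \ref{B} applies to $m\alpha$ with
$u=\lfloor d/2\rfloor-1\geq d/5$. By the Erd\H os--Tur\'an inequality
the discrepancy is $O(P^{-1/2}+P^{-\sigma}\log P)$, where
$\sigma\geq c_kd^{-1/(k+1)}/25$.
\end{proof}

\section{Comparison with the approaches of Birch and Vinogradov}

Birch \cite{Birch} differences $d-1$ times, and each step halves the
exponent. The refinements of Browning and Prendiville \cite{BP} and of
Diao and Wurzinger \cite{DW} also rest on repeated differencing. Mean
value theorems in several variables \cite{PPW}, \cite{GZ} avoid it,
but the Weyl exponents they give decrease as $n$ grows. Over function
fields, Hase-Liu \cite{HL} reaches quadratically many variables
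through estimates for complete sums over finite fields, which are not
available for short boxes in $\ZZ^n$.

We use the mean value theorem in one variable only, and the other
variables serve to produce many distinct coefficient vectors.
Vinogradov's shift produces about $P$ of them. Section \ref{size}
produces about $P^r$, and Section \ref{values} raises the exponent to
nearly $r^2$. The principle behind Section \ref{values}, that small
integers cannot agree modulo many primes, comes from Gallagher's larger
sieve \cite{Ga} and its higher-dimensional forms by Helfgott and
Venkatesh \cite{HV} and Walsh \cite{Wa}.

All cancellation in our proofs takes place along lines of length
$O(P)$. One therefore cannot expect this method to save more than
$P^{1/2}$, however large $n$ is.

\medskip
\textbf{Examples.}
\begin{itemize}
\item[(1)] For a diagonal form, $S_f(\alpha,P)$ is a product of $n$
sums in one variable. Applying (\ref{vino}) to each factor gives the
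exponent $n/(d(d-1))$. For $n\leq d/2$, Theorem \ref{A} gives the same
exponent for every polynomial with nonsingular leading form.

\item[(2)] Let $f$ be a nonsingular form with $d=20$ and $n=41$, and
let $q$ be of order $P^{10}$. The power of $P$ that is saved is about
$4\cdot10^{-5}$ in (\ref{birch}), $1/380$ in (\ref{vino}), and $1/38$
in Theorem \ref{A}. To reach $1/38$, the bound (\ref{birch}) needs
more than $26000$ variables.
\end{itemize}

\end{document}
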